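\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\proofend}{\hfill$\square$\par\medskip}

\begin{document}

\title{Three maximal extents separate the transport barriers of a fluid flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution function of the maximal extent of a trajectory (MET) reveals the number, location and size of coherent structures, provided that a resolving direction exists. We remove the need for such a direction. For every steady or time-periodic flow, in any dimension $n\ge2$, the extents in almost every triple of directions distinguish all minimal invariant sets that enclose fluid. These include closed streamlines, KAM curves, chains of such curves and invariant tori in three dimensions, and no regularity of these sets is assumed. Two directions do not suffice. Each structure traces its own arc in the joint distribution of the three fields, and we give error bounds for recovering separated structures from finite data. The joint distribution is needed: we construct two smooth flows whose MET distribution functions agree in every direction, although their gyres have different areas.
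\end{abstract}

\maketitle

\section{Introduction}

Eddies hold on to the water they carry while the fluid around them is stirred. To estimate what they do to a pollutant or a plankton population, one first wants to know how many there are, where they lie and how large they are. The data are usually trajectories, and one would like to keep only a few numbers from each.

Many Lagrangian methods identify such coherent structures (CSs); see the comparison in \cite{Hadj}. Some use distances between trajectories \cite{KR}, and some use quantities accumulated along a single trajectory \cite{HAE}. The ergodic partition and ergodic quotient methods \cite{MW,BM} come with a guarantee that different invariant components receive different labels. This guarantee rests on the time averages of an infinite basis of observables, which must be truncated in practice.

Mundel, Fredj, Gildor and Rom-Kedar \cite{MET} proposed recording extreme values instead of averages. Their MET is the farthest position that a particle reaches in a given direction. They demonstrated that its cumulative distribution function (CDF) displays the number, location and size of the CSs when the direction is \emph{resolving}, meaning that different structures occupy disjoint ranges of values. They did not expect such directions in flows with many disordered structures, and they left this case and three-dimensional flows for later work. Orbit amplitudes have since been developed as chaos indicators \cite{DC,Daq}, but we know of no result that removes the restriction.

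Here we show that it disappears when three extents are used jointly. First, almost every triple of directions separates all the transport barriers of a given flow at once (Theorem~\ref{main}). The number three is optimal, and it does not depend on the dimension or on the number, shape or smoothness of the barriers. Second, the separate CDFs cannot do this job: even the CDFs in all directions fail to determine the sizes of the CSs (Theorem~\ref{twist}). Third, under explicit separation and density conditions, clustering the triples recovers the number, location and size of the CSs from finitely many trajectories of finite length (Theorem~\ref{census}).

The closest mathematical work concerns max filtering \cite{CIMP,MQ}, which is the MET for the orbits of a group of linear isometries of $\R^n$. When the orbits are closed, $2n$ generic directions separate them \cite{MQ}. We borrow from that proof the observation that disjoint orbits have support functions with different gradients. Its semialgebraic dimension count is not available for a flow, and neither is an a priori bound on box dimension, as used in embedding theorems \cite{SYC}. We replace these by the ordering of nested barriers and a monotone energy. On the negative side, the one-dimensional distributions of the support function are known not to determine a general random convex body. They do determine it when it takes finitely many strictly convex values with distinct support points \cite{DKM}. Our counterexample shows that uniqueness fails for the disjoint streamlines of a smooth flow.

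Section II sets the definitions and states the main result, which is proved in section III. Section IV uses two toy models to show that it is sharp. Section V treats finite data and section VI discusses what remains open. All results are analytical.

\section{Main concepts and definitions}

Passive particles move according to
\begin{equation}
\frac{dx}{dt}=u(x,t),\qquad x\in\R^n,\quad n\ge2,
\end{equation}
where $u$ is bounded, continuous and Lipschitz in $x$. Unless stated otherwise the flow is steady or time-periodic. Positions are recorded at all times in the first case, and once per period in the second. Let $K(x)$ be the closure of the recorded forward trajectory of $x$, assumed bounded. For a compact set $K$ let
\[
h_K(r)=\max_{y\in K}\,r\cdot y
\]
be its support function. The MET over a window of length $\tau$ increases with $\tau$ to
\begin{equation}
M^+_r(x)=h_{K(x)}(r),
\end{equation}
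and the minimal extent is $M^-_r=-M^+_{-r}$. For recurrent points this agrees with the upper limit used in \cite{MET}.

Given directions $r_1,\dots,r_m$, the \textbf{signature} of $K$ is
\[
\sigma(K)=\big(h_K(r_1),\dots,h_K(r_m)\big).
\]
We write $\sigma(x)=\sigma(K(x))$, and $\sigma_\tau(x)$ for its finite-window version. Signatures are compared in the maximum norm $\|\cdot\|$. Computing one takes $m$ inner products per time step.

A \textbf{barrier} is a compact invariant set in which every recorded forward trajectory is dense, and whose complement has a bounded component. It \emph{encloses} the points of such components. Examples are a closed streamline of a steady planar flow, a KAM curve, a periodic chain of such curves, and an invariant torus with irrational winding in a three-dimensional flow. Distinct barriers are disjoint.

A \textbf{nest} is a family of nonempty compact subsets of a common ball whose convex hulls are totally ordered by inclusion. Equivalently, their support functions are totally ordered. The signatures of a nest increase together in all coordinates. As in \cite{MET}, we think of a CS as fluid that is filled by a nest of invariant sets.

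\begin{theorem}\label{main}
For any steady or time-periodic flow and almost every $(r_1,r_2,r_3)\in(\R^n)^3$, distinct barriers have distinct signatures. Moreover, one may add to the barriers any prescribed countable collection of compact sets, such as vortex centers and closures of chaotic seas. For almost every triple, any two disjoint sets of the enlarged family have distinct signatures.
\end{theorem}

A flow typically has uncountably many barriers, and the point of the theorem is that one triple serves all pairs. It follows from a quantitative statement about nests. Throughout section III and in the next statement, $C$ denotes constants that depend only on $n$.

\begin{theorem}\label{nests}
Let $\mathcal K,\mathcal L$ be nests in the unit ball, with every member of $\mathcal K$ at distance at least $d>0$ from every member of $\mathcal L$. Choose $r_1,\dots,r_m$ independently and uniformly in $[-1,1]^n$, and let $0<\delta\le1$. Outside an event of probability at most
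\begin{equation}\label{bound}
(C/d^2)^m\,\delta^{(2m-5)/3},
\end{equation}
we have $\|\sigma(K)-\sigma(L)\|>\delta$ for all $K\in\mathcal K$ and $L\in\mathcal L$.
\end{theorem}

The exponent of $\delta$ becomes positive at $m=3$.

\section{Separation of barriers by the MET}

We use standard facts about support functions \cite{Sch}. If $K$ lies in the unit ball, then $h_K$ is convex and $1$-Lipschitz, and at almost every $r$ it has a gradient, which is a point of $K$. When convex functions converge, their gradients converge almost everywhere.

Let $r$ be uniform in $[-1,1]^n$. For a continuous function $\Delta\ge0$, let $\Delta^*_k(r)$ be its maximum on the segment of the cube through $r$ parallel to the $k$th axis. Set
\[
\langle\Delta\rangle=\sum_{k=1}^n\mathbb E\,\Delta^*_k(r).
\]
This quantity is subadditive and equals $n\delta$ for a constant $\delta$.

\textbf{Two disjoint sets.} Their extents are rarely close. Bounds of this kind are known for Gaussian maxima \cite{BFS}, and the integration by parts below is familiar from stability estimates for gradients of convex functions \cite{CCM}. We need a threshold that varies with $r$.

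\begin{lemma}\label{cross}
If $K,L$ are compact subsets of the unit ball at distance at least $d$, then
\[
\Pr\big(|h_K(r)-h_L(r)|\le\Delta(r)\big)\le 4n\,d^{-2}\langle\Delta\rangle .
\]
\end{lemma}

\emph{Proof.} Put $f=h_K-h_L$. Almost everywhere $|\nabla f|\ge d$, so $|\partial_kf|\ge d/\sqrt n$ for some $k$. Restrict $f$ to a segment parallel to the $k$th axis. There $|f'|\le2$, and $f'$ has total variation at most $4$. Let $t$ be the maximum of $\Delta$ on the segment, and let $f_t$ be $f$ truncated to $[-t,t]$. Then
\[
\int_{|f|\le t}(f')^2=\int f_t'f'=\big[f_tf'\big]-\int f_t\,df'\le 8t .
\]
The part of the segment where $|f|\le t$ and $|f'|\ge d/\sqrt n$ therefore has length at most $8nt/d^2$. Divide by the length $2$, average over the segments and sum over $k$. \proofend

\textbf{A single nest.} Next we cut an arbitrary nest into thin blocks.

\begin{lemma}\label{blocks}
Take a nest in the unit ball and an integer $N\ge1$. There are at most $N$ pairs of functions
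\[
a_1^-\le a_1^+\le a_2^-\le a_2^+\le\cdots
\]
with the following properties. Each function is the support function of a Hausdorff limit of members of the nest. The support function of each member lies between some $a_j^-$ and $a_j^+$. Finally, $\langle a_j^+-a_j^-\rangle\le CN^{-2/3}$ for all $j$.
\end{lemma}

\emph{Proof.} Let $w(r)=\exp(-\sum_k|r_k|)$, where the $r_k$ here are the components of $r$. Define the energy
\[
\Psi(h)=\int_{\R^n}\big(3nh-|\nabla h|^2\big)\,w\,dr ,
\]
a weighted analogue of a combination of the first two intrinsic volumes. On support functions of subsets of the unit ball it is bounded by $C$, and it is continuous under locally uniform convergence. For two such functions $a\le b$, with $\Delta=b-a$,
\[
\Psi(b)-\Psi(a)=\int\big(3n\Delta+|\nabla\Delta|^2-2\nabla\Delta\cdot\nabla b\big)\,w .
\]
On a line parallel to the $k$th axis, $\partial_kb$ is nondecreasing, $|\partial_kb|\le1$ and $|\partial_kw|\le w$. Hence on that line
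\[
-\int\partial_k\Delta\,\partial_kb\;w=\int\Delta\, w\,d(\partial_kb)+\int\Delta\,\partial_kb\,\partial_kw\ge-\int\Delta\, w .
\]
Integrating over the lines and summing over $k$ gives
\begin{equation}\label{energy}
\Psi(b)-\Psi(a)\ge\int\big(\Delta+|\nabla\Delta|^2\big)\,w .
\end{equation}
In particular $\Psi$ increases strictly with the support function.

Divide $[-C,C]$ into $N$ equal intervals, and group the members of the nest by the interval that contains their energy. The nonempty groups are consecutive blocks of the nest. Let $a_j^-$ and $a_j^+$ be the infimum and supremum of the support functions in block $j$. They are locally uniform limits of monotone sequences from the block, so by compactness they are support functions of Hausdorff limits. Since $w\ge e^{-n}$ on the cube, \eqref{energy} shows that $\Delta=a_j^+-a_j^-$ satisfies
\[
\mathbb E\big(\Delta+|\nabla\Delta|^2\big)\le C/N .
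\]
On a coordinate segment,
\[
\max\Delta^{3/2}-\min\Delta^{3/2}\le\tfrac32\int\Delta^{1/2}|\Delta'|\le\int\big(\Delta+\Delta'^2\big),
\]
and so $\max\Delta\le\min\Delta+\big(\int(\Delta+\Delta'^2)\big)^{2/3}$. Averaging over the segments and using Jensen's inequality, we obtain $\langle\Delta\rangle\le C/N+C/N^{2/3}$. \proofend

\textbf{Two nests: proof of Theorem \ref{nests}.} Take $N=\lceil1/\delta\rceil$. Apply Lemma~\ref{blocks} to obtain functions $a_j^\pm$ for $\mathcal K$ and $b_l^\pm$ for $\mathcal L$. The corresponding limit sets of the two nests are still at distance at least $d$, and $d\le2$. Let $p_{jl}$ be the probability that the intervals
\[
I_j=[a_j^-(r),a_j^+(r)],\qquad I'_l=[b_l^-(r),b_l^+(r)]
\]
are within $\delta$ of each other. If $\|\sigma(K)-\sigma(L)\|\le\delta$, this happens in all $m$ directions for the blocks containing $K$ and $L$. By independence, the probability to be bounded is at most
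\begin{equation}\label{sum}
\sum_{j,l}p_{jl}^m\le\Big(\max_{j,l}p_{jl}\Big)^{m-1}\sum_{j,l}p_{jl}.
\end{equation}

When the two intervals are within $\delta$, we have $|a_j^--b_l^-|\le(a_j^+-a_j^-)+(b_l^+-b_l^-)+\delta$. The two lemmas therefore give
\begin{equation}\label{maxp}
p_{jl}\le Cd^{-2}\delta^{2/3}.
\end{equation}

The sum $\sum p_{jl}$ is the expected number of close pairs. By Lemma~\ref{cross} with $\Delta=0$, almost surely no endpoint of an $I_j$ equals an endpoint of an $I'_l$. Suppose that $I_j$ meets $I'_l$ and $I_{j'}$ meets $I'_{l'}$, with $j<j'$ and $l>l'$. Then
\[
b_l^-\le a_j^+\le a_{j'}^-\le b_{l'}^+\le b_l^-,
\]
which is such an equality. So the intersecting pairs form a staircase along which $j+l$ increases strictly, and there are at most $2N$ of them. A close pair that does not intersect has $|a_j^+-b_l^-|\le\delta$ or $|a_j^--b_l^+|\le\delta$, and Lemma~\ref{cross} bounds the probability of this by $C\delta/d^2$. Thus
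\begin{equation}\label{sump}
\sum_{j,l}p_{jl}\le 2N+CN^2\delta/d^2\le Cd^{-2}\delta^{-1}.
\end{equation}
Inserting \eqref{maxp} and \eqref{sump} in \eqref{sum} gives \eqref{bound}. \proofend

The gradient term in \eqref{energy} is what brings the count down to three. A bound on $\mathbb E\Delta$ alone would give $\delta^{1/2}$ in \eqref{maxp}, and the argument would then need four directions.

\textbf{All the barriers: proof of Theorem \ref{main}.} For a barrier $K$, let $\widehat K$ be the union of $K$ and the points it encloses. This set is compact, its boundary lies in $K$, and it is contained in $\conv K$. It is invariant because the flow maps are homeomorphisms of $\R^n$.

Suppose that distinct barriers $K,L$ enclose a common point. Then $\widehat K\cap\widehat L$ is nonempty and compact, so it has a boundary point. That point lies in $K\cap\widehat L$ or in $L\cap\widehat K$, say the former. Its trajectory stays in $\widehat L$ and is dense in $K$. Hence $K\subset\widehat L\setminus L$. The latter set is open and contained in $\conv L$, so $h_K(r)<h_L(r)$ for all $r\ne0$. The barriers that enclose a given point are therefore totally ordered.

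For a rational point $p$ and a finite union $U$ of closed rational cubes, let $\mathcal K_{p,U}$ be the nest of barriers that enclose $p$ and lie in $U$. Any two distinct barriers belong to nests $\mathcal K_{p,U}$ and $\mathcal K_{p',U'}$ with $U\cap U'=\emptyset$. After rescaling, Theorem~\ref{nests} applies to each such pair of nests. With $m=3$ and $\delta\to0$, it shows that the two nests share a signature only for a null set of triples. There are countably many such pairs. By homogeneity of support functions, the restriction of the directions to a cube is immaterial. Each additional compact set is a nest with one member, and is treated in the same way. \proofend

\textbf{Continuous recording.} For a flow of period $T$ one may record at all times, provided that $\cos(2\pi t/T)$ and $\sin(2\pi t/T)$ are appended to the position. Distinct barriers then sweep disjoint sets in $\R^{n+2}$. The flow preserves the relation $K\subset\widehat L$, so these sets are ordered as before. Theorem~\ref{main} thus holds with three directions in $\R^{n+2}$.

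\textbf{Many structures.} Additional directions buy a uniform margin. Take $J$ nests in the unit ball at mutual distances at least $d$. In \eqref{bound} choose $\delta=cd^3$, with $c=c(n)$ so small that $\delta\le1$ and $Cc^{2/3}\le1/2$. Then the signatures of different nests are more than $cd^3$ apart, except with probability $CJ^2d^{-5}2^{-m}$. The number of directions needed for this margin grows only like $\log(J/d)$.

\textbf{Planar flows with arbitrary time dependence.} The four zonal and meridional extents computed in \cite{MET} obey a deterministic bound. It is a quantitative form of the classical fact that a left--right crossing of a rectangle meets a top--bottom crossing.

\begin{proposition}\label{box}
Use the directions $\pm e_1,\pm e_2$. If $K,L\subset\R^2$ are compact and path connected, there are $p\in K$ and $q\in L$ with $\|p-q\|\le\|\sigma(K)-\sigma(L)\|$.
\end{proposition}

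\emph{Proof.} Let $\delta=\|\sigma(K)-\sigma(L)\|$. Take a path $p(s)$ in $K$ from a leftmost to a rightmost point, and a path $q(t)$ in $L$ from a lowest to a highest point, with $s,t\in[0,1]$. The difference $f=p(s)-q(t)$ has $f_1\le\delta$ at $s=0$ and $f_1\ge-\delta$ at $s=1$. It has $f_2\ge-\delta$ at $t=0$ and $f_2\le\delta$ at $t=1$. By the Poincar\'e--Miranda theorem, the two functions $\operatorname{sign}(f_i)\max(|f_i|-\delta,0)$ have a common zero. There $\|f\|\le\delta$. \proofend

This applies to any two trajectory segments of any planar flow. Structures that sweep separated regions during the window have signatures separated by at least the same distance.

\section{Limits of the MET -- toy models}

\textbf{Two directions are not enough.} Consider a steady planar flow with two annuli of closed streamlines. In the first, the streamlines are the circles of radius $\rho$ centered at $(\rho/2,0)$. In the second, they are the circles of radius $\rho'$ centered at $(1/4,4)$. Both radii range over $(1/4,3/4)$. A smooth stream function is obtained by taking a strictly monotone function of the radius in each annulus, extended by constants. In the directions $e_1,-e_1$ the signatures are
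\[
(3\rho/2,\ \rho/2)\qquad\text{and}\qquad(\rho'+1/4,\ \rho'-1/4).
\]
These two segments cross transversally at $\rho=\rho'=1/2$. The crossing persists for an open set of pairs of directions, so Theorem~\ref{main} is false with two directions.

\textbf{A twisted double gyre.} One might hope that collecting the CDFs in many directions would make up for the lack of a resolving one. It does not.

\begin{theorem}\label{twist}
For every small $\eps>0$ there are two $C^\infty$ steady incompressible flows in the unit disc, each consisting of two gyres, with the following properties. The CDFs of $M^+_r$ and of $M^-_r$ are the same for the two flows in every direction $r$. The gyres have areas $\pi/2$ and $\pi/2$ in the first flow, and $\pi/2+\eps$ and $\pi/2-\eps$ in the second.
\end{theorem}

\emph{Proof.} In polar coordinates $(\rho,\varphi)$, the first stream function is
\[
\psi=\rho(1-\rho^2)\cos\big(\varphi-\omega(\rho)\big).
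\]
Here $\omega$ is smooth, vanishes for $\rho\le0.7$, and increases by $2\pi$ on each of $[0.7,0.8]$ and $[0.96,0.99]$. This is the dipole $x_1(1-|x|^2)$ composed with an area-preserving twist. Its gyres $\{\psi>0\}$ and $\{\psi<0\}$ have area $\pi/2$. Apart from the centers, each nonzero level set is a single closed streamline. Let $a(\lambda)$ be the area of $\{\psi>\lambda\}$. It is continuous and strictly decreasing, and it is smooth with $a'<0$ except at zero and at the extreme values.

\emph{Step 1: the CDF.} For $|r|=1$ and $s\le1$, let $P$ and $Q$ be the maximum and minimum of $\psi$ on the cap $\{|x|\le1,\ r\cdot x\ge s\}$. The cap is connected and touches the wall, so $Q\le0\le P$, and a streamline meets the cap exactly when its level is in $[Q,P]$. Hence
\begin{equation}\label{cdf}
\operatorname{area}\{M^+_r<s\}=\pi+a(P)-a(Q).
\end{equation}
We shall build a second flow in which both $a(P)$ and $a(Q)$ are increased by the same amount $\eps\chi(s)$.

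Every ray from the origin meets each of the curves $\psi=\pm\rho(1-\rho^2)$ in both twisting annuli. Also $|\psi|\le\rho(1-\rho^2)$. Therefore
\begin{equation}\label{ranges}
s\le0.7\Rightarrow P\ge0.288,\qquad s\le0.96\Rightarrow P>0.019,\qquad s\ge0.9\Rightarrow P\le0.171,
\end{equation}
and the same holds for $-Q$. Choose smooth functions $\chi,f,\zeta$, with $f$ and $\zeta$ even, as follows:
\begin{itemize}
\item $\chi(s)=0$ for $s\le0.91$, and $\chi(s)=1$ for $s\ge0.95$;
\item $f(\lambda)=1$ for $|\lambda|\le0.019$, and $f(\lambda)=0$ for $|\lambda|\ge0.172$;
\item $\zeta(\lambda)=1$ for $0.018\le|\lambda|\le0.173$, and $\zeta$ has compact support in $0.01<|\lambda|<0.18$.
\end{itemize}
By \eqref{ranges},
\begin{equation}\label{match}
\text{if $P\le0.018$ or $P\ge0.173$, then $f(P)=\chi(s)$ and both are locally constant.}
\end{equation}
Put $\tilde a=a+\eps f$, which is strictly decreasing for small $\eps$. It will be the area function of the second flow.

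\emph{Step 2: relabeling tangent lines.} Work in the region $0.005\le|\psi|\le0.2$, which has no critical points. Let $A=a(\psi)$, and let $\nu$ be the outward unit normal to the streamline, with polar angle $\theta$. Write $\nabla A=b\nu$. Then $b>0$ in the positive gyre and $b<0$ in the negative one. Let $\bar s=x\cdot\nu$, and define
\[
X(x)=x+v\,\nu^\perp,\qquad v=-\frac{\eps\chi'(\bar s)\,x\cdot\nu^\perp}{b+\eps\chi'(\bar s)},\qquad
A_\eps(X(x))=A(x)+\eps\chi(\bar s).
\]
For small $\eps$ the map $X$ is an embedding close to the identity. So $A_\eps$ is defined and smooth on $0.008\le|\psi|\le0.19$, where it tends to $A$ in $C^\infty$. We have $d\bar s=\nu\cdot dx+(x\cdot\nu^\perp)\,d\theta$ and $\nu\cdot dX=\nu\cdot dx-v\,d\theta$. It follows that $d(A+\eps\chi(\bar s))=(b+\eps\chi')\,\nu\cdot dX$. Thus
\begin{equation}\label{contact}
\nabla A_\eps(X(x))=\big(b+\eps\chi'(\bar s)\big)\,\nu(x),\qquad X(x)\cdot\nu(x)=\bar s(x).
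\end{equation}
In words, each tangent line to a streamline is kept and its label is raised by $\eps\chi(\bar s)$. Define $B$ and $\psi_1$ on the disc by
\[
B=\tilde a(\psi_1)=\tilde a(\psi)+\zeta(\psi)\big(A_\eps-\tilde a(\psi)\big).
\]
The function $\psi_1$ is smooth, equals $\psi$ where $\zeta(\psi)=0$, and tends to $\psi$ in $C^\infty$. For small $\eps$, it takes values in each of the two bands $0.01<\pm\lambda<0.18$ at exactly the same points as $\psi$.

\emph{Step 3: extremes on caps.} Let $P_1,Q_1$ be the extremes of $\psi_1$ on a cap. We claim that, for small $\eps$ and all caps,
\begin{equation}\label{shift}
\tilde a(P_1)=a(P)+\eps\chi(s),\qquad \tilde a(Q_1)=a(Q)+\eps\chi(s).
\end{equation}
If $P\notin[0.01,0.18]$, then $P_1=P$ and \eqref{match} gives the first identity.

The remaining caps form a compact family. Let $E$ be the compact set of points at which $\psi$ attains its maximum on one of them. Such a point lies on the chord of its cap and has $\nu=r$ and $\bar s=s$. Near each point of $E$ we have $B=A_\eps$. Indeed, either $\zeta(\psi)=1$ nearby, or by \eqref{match} $X$ is the identity nearby and $A_\eps=\tilde a(\psi)$. So $B=A_\eps$ on a neighborhood of $E$ that does not depend on $\eps$.

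By compactness, for small $\eps$ every maximizer $\tilde x$ of $\psi_1$ on one of these caps lies in this neighborhood. The point $\tilde x$ minimizes $B$ on the cap. It therefore lies on the chord, and $\nabla B(\tilde x)$ is a positive multiple of $r$. Write $\tilde x=X(x)$. By \eqref{contact}, $\nu(x)=r$ and $r\cdot x=s$. So $x$ belongs to the cap, and
\[
B(\tilde x)=A(x)+\eps\chi(s)\ge a(P)+\eps\chi(s).
\]
Conversely, if $x$ maximizes $\psi$ on the cap, then $X(x)$ lies on the chord and $B(X(x))=a(P)+\eps\chi(s)$. This proves the first identity. The second follows in the same way in the negative gyre, where $B$ is maximized and $b<0$.

\emph{Step 4: correcting the areas.} Let $g(\lambda)=\tilde a(\lambda)-\operatorname{area}\{\psi_1>\lambda\}$. It equals $\eps$ for $|\lambda|\le0.01$ and vanishes for $|\lambda|\ge0.18$. By the coarea formula, it is smooth and tends to zero in $C^1$ as $\eps\to0$.

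On the rectangle $R=\{|x_1|\le0.3,\ |x_2|\le0.1\}$ we have $\partial_1\psi\ge0.72$, and $|\psi|\ge0.27$ on its vertical sides. So the levels $|\lambda|\le0.2$ of $\psi_1$ cross $R$ as graphs $x_1=Y(\lambda,x_2)$, with $\partial_\lambda Y$ bounded below by a positive constant. Replace them by
\[
x_1=Y(\lambda,x_2)-g(\lambda)\beta(x_2),
\]
where $\beta$ is a smooth function of integral one, compactly supported in $(-0.1,0.1)$. For small $\eps$ these are the level curves of a smooth function $\tilde\psi$, equal to $\psi_1$ elsewhere. By construction $\operatorname{area}\{\tilde\psi>\lambda\}=\tilde a(\lambda)$.

This modification only rearranges values in $[-0.18,0.18]$ inside $R$. A cap that meets $R$ has $s<0.7$, so by \eqref{ranges} its extremes are not affected. Hence \eqref{shift} holds for $\tilde\psi$. Moreover $\tilde\psi-\psi$ is $C^1$-small and is supported away from the wall and from the critical points. So $\tilde\psi$ also consists of two gyres, and \eqref{cdf} applies to it with area function $\tilde a$. The two terms $\eps\chi(s)$ cancel, and the CDFs agree for all $r$ and $s$. The positive gyre of $\tilde\psi$ has area $\tilde a(0)=\pi/2+\eps$. \proofend

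No procedure based on the separate CDFs of $M_r^\pm$ can therefore find the gyre areas in both flows. By contrast, Theorem~\ref{main} places the two gyres of either flow on disjoint arcs in $\R^3$, and the mass of each arc is the area of its gyre.

\section{Finite data}

Let $\mu$ be normalized volume on a bounded seeding region $D$. Let $\hat\sigma(x)\in\R^m$ be the measured signature of $x$, including the effects of a finite window and of velocity errors. Draw $N$ seeds independently from $\mu$, and fix a resolution $\delta>0$ and a threshold $\kappa>0$. We use standard density-based linkage \cite{DBSCAN,CD}:
\begin{enumerate}
\item Retain a seed if at least $\kappa N/2$ seeds have measured signatures within $2\delta$ of its own.
\item Link two retained seeds if their measured signatures are within $3\delta$, and form the connected clusters.
\end{enumerate}
The procedure uses neither the seed positions nor any image processing.

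Let $V_1,\dots,V_J\subset D$ be the disjoint structures to be found, and let $\Gamma_1,\dots,\Gamma_J\subset\R^m$ be nonempty compact sets representing their ideal signatures. Call $x$ \emph{typical} if, for some $j$, it lies in $V_j$ and $\hat\sigma(x)$ is within $\delta$ of $\Gamma_j$. Let $\eta$ be the volume of the atypical particles. Assume:
\begin{enumerate}
\item[(a)] The sets $\Gamma_j$ are more than $9\delta$ apart. Any two points of one $\Gamma_j$ are joined by a finite chain in it with steps of at most $\delta$.
\item[(b)] For each $y\in\Gamma_j$, the particles of $V_j$ with $\|\hat\sigma-y\|\le\delta$ have volume at least $\kappa$.
\item[(c)] For each $y\in\R^m$, the atypical particles with $\|\hat\sigma-y\|\le2\delta$ have volume at most $\kappa/4$.
\end{enumerate}

\begin{theorem}\label{census}
Assume (a)--(c) and let $0<\eps<\kappa/4$. With probability at least $1-C_me^{-c_mN\eps^2}$, where $C_m,c_m>0$ depend only on $m$, there are exactly $J$ clusters. The fraction of seeds in the $j$th cluster is within $\eta+2\eps$ of $\mu(V_j)$. Its measured signatures are within Hausdorff distance $3\delta$ of $\Gamma_j$.
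\end{theorem}

\emph{Proof.} Label a typical particle of $V_j$ by $j$, and an atypical particle by $0$. The Kiefer--Wolfowitz inequality \cite{KW} states that the empirical distribution function of $N$ independent copies of a random vector in $\R^k$ is uniformly within $\eps$ of the true one, except with probability $Ce^{-cN\eps^2}$. The constants depend only on $k$. Apply it to the pair (measured signature, label), and use inclusion--exclusion. With the stated probability, every coordinate box then has empirical mass within $\eps$ of its true mass.

By (b), each point of $\Gamma_j$ has at least $3\kappa N/4$ seeds of label $j$ within $\delta$. So every typical seed is retained. By the chain condition in (a), all seeds of label $j$ lie in one cluster.

By (c), fewer than $\kappa N/2$ atypical seeds lie within $2\delta$ of any point. So every retained seed is within $2\delta$ of a typical seed. It is linked to that seed and lies within $3\delta$ of some $\Gamma_j$. By (a), seeds near different $\Gamma_j$ are never linked.

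There are thus $J$ clusters, each at Hausdorff distance at most $3\delta$ from its $\Gamma_j$. Cluster $j$ consists of all seeds of label $j$ and some of label $0$, which gives the bound on its size. \proofend

If $\Gamma_j$ is the set of signatures of a nest, its coordinatewise minimum is the signature of the innermost member. The coordinatewise minimum of the cluster estimates this within $3\delta$. For a center point $c$ it gives the numbers $r_i\cdot c$, which locate $c$ in two or three dimensions. For the core of a vortex ring it gives the extents of the core.

\textbf{Islands in a chaotic sea.} The hypotheses hold in the idealized mixed flow that underlies \cite{MET}. Suppose that $D$ consists, up to a null set, of a sea and finitely many islands. Almost all trajectories of the sea have the same closure $S$. The islands are disjoint compact sets in the interior of $\conv S$. Each is filled by a nest $K_s$, $0\le s\le1$, that depends continuously on $s$. Every interval of $s$ accounts for positive volume, and almost every point of the island has some $K_s$ as its trajectory closure.

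Let the $\Gamma_j$ be the arcs $\{\sigma(K_s)\}$ together with the point $\sigma(S)$. For almost every triple of directions the arcs are disjoint, by Theorem~\ref{nests}. The point $\sigma(S)$ exceeds all of them in every coordinate. Hence the support of the joint distribution of the three METs has one component for each island and one for the sea, and the masses of these components are the corresponding volumes.

Condition (a) now holds for small $\delta$. By compactness there is $\kappa>0$ such that, for each $y\in\Gamma_j$, the particles of $V_j$ with $\|\sigma-y\|\le\delta/2$ have volume at least $2\kappa$. Since $\sigma_\tau$ increases to $\sigma$, the volume of $\{\|\sigma_\tau-\sigma\|>\delta/4\}$ tends to zero. Once it is below $\kappa/4$, conditions (b) and (c) hold for any $\hat\sigma$ within $\delta/4$ of $\sigma_\tau$, and $\eta\to0$ as $\tau\to\infty$. The number, locations and sizes are thus recovered to any prescribed accuracy, however the islands are shaped and arranged.

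\textbf{Less ideal flows.} Theorem~\ref{census} allows $V_j$ to be a whole KAM island with its secondary chains and thin chaotic layers. Particles whose signatures stay near $\Gamma_j$ are counted with the island, and the others need only satisfy (c). The theorem also applies to aperiodic planar flows. Suppose the $V_j$ are compact and connected, and sweep regions more than $9\delta$ apart in the maximum norm during the window. With the four axis directions, the sets $\Gamma_j=\sigma_\tau(V_j)$ then satisfy (a), by Proposition~\ref{box} and continuity. In both settings the remaining conditions are assumptions on the flow.

\section{Discussion}

We have shown that three maximal extents, taken together, label every barrier of a steady or time-periodic flow uniquely. This replaces the resolving direction of \cite{MET}, which need not exist, by a choice that succeeds with probability one. For barriers it also replaces the infinite basis of \cite{MW,BM} by three linear observables. The reason is particular to extreme values: they respect the nesting of barriers, which time averages need not do. The two toy models show that one can neither drop to two directions nor fall back on the separate CDFs.

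Several questions remain. (1) An extent depends only on the convex hull of a trajectory, so it cannot separate ergodic components with the same closure. Invariant sets that enclose nothing, such as KAM tori of four-dimensional maps, need not form nests and are not covered by Theorem~\ref{main}. (2) The bound \eqref{bound} holds for arbitrary nests, and we do not claim that its exponents are optimal. (3) Theorem~\ref{census} needs a gap between the sets $\Gamma_j$. When two structures touch, their arcs may meet at an endpoint. We have also not derived conditions (b) and (c) for a general mixed phase space with infinitely many islands. (4) Finite-window extents depend on the observer, so the diagnostic is not objective in the sense of \cite{Hadj}. (5) Its performance on ocean data has not been tested here.

In summary, keeping three running maxima per trajectory, and keeping them together, is enough to tell all the barriers of a flow apart. Under the stated separation and density conditions it is also enough to count, locate and measure its coherent structures.

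\end{document}
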